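# Uniqueness of groundstates in the Soler model and their nonrelativistic limit for all powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear Dirac equation with Soler-type nonlinearity in $\mathbb R^n$, $n\ge2$, for a class of nonlinearities containing $|\tau|^k$ for every $k>0$. For every frequency $\omega\in(0,m)$ we prove that there is exactly one symmetric solitary wave with positive components, that it is radially nondegenerate, and that it depends smoothly on $\omega$. Positivity of $\bar\phi\phi$ alone implies uniqueness for $\omega$ near $m$, but not for small $\omega$ when $n=2,3$. For pure powers we determine the limit $\omega\to m$ in all cases. It is the Schrödinger groundstate, the Aubin–Talenti function, or a unique solitary wave with $\omega=m$, according as $k$ is below, equal to, or above $2/(n-2)$.

## 1. Introduction

The Soler model [S] is the equation
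$$i\partial_t\psi=(-i\boldsymbol\alpha\cdot\nabla+\beta m)\psi-f(\bar\psi\psi)\beta\psi,\qquad \psi(t,x)\in\mathbb C^N,\quad x\in\mathbb R^n,\quad m>0.\tag{1.1}$$
In three dimensions its solitary waves $\phi(x)e^{-i\omega t}$ were obtained by shooting in [CV, M, BCDM] and by variational methods in [ES]. A recent construction without symmetry assumptions is in [GV]. The waves with $\omega$ near $m$ were built from Schrödinger solitary waves in [O, G, CGG, BC].

The closest result to ours is due to Boussaïd and Comech [BC]. They treat $f(\tau)=|\tau|^k+o(|\tau|^k)$ with $k<2/(n-2)$ and $\omega$ near $m$. They prove existence, asymptotics, and positivity of $\bar\phi\phi$. For differentiable $f$ they also prove uniqueness near the Schrödinger profile and smooth dependence on $\omega$, and they find the sign of the derivative of the charge. For the Dirac–Coulomb system, uniqueness in the nonrelativistic regime is proved in [CGZ]. We know of no uniqueness theorem for (1.1) with $n\ge2$ outside the perturbative regime.

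Here we remove the restrictions on $\omega$, on $k$, and on the size of the solution. In exchange, $f$ has to satisfy a concavity condition, which holds for all pure powers.

The shooting scheme is that of the scalar uniqueness theory [C, K, Mc]. Our comparison function was suggested by linearizing the Pohozhaev argument of Shioji and Watanabe [SW]. For (1.1), neither the energy nor $\bar\phi\phi$ need be monotone in $|x|$, and the Sturm–Liouville problem for the variation has a coefficient of variable sign. The main new step is the positivity of the function $L$ of Section 3, which overcomes these difficulties.

Three limiting regimes like ours are known for double-power and quasilinear Schrödinger equations [MM, LR, GR, BLR]. The role of dimension six in Theorem 2.4 has a counterpart in [LR].

The results are stated in Section 2. Section 3 contains the sign lemmas, and Section 4 proves uniqueness. Section 5 examines the sign condition on the lower component. Sections 6 and 7 treat the nonrelativistic limit and the Vakhitov–Kolokolov condition.

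### Notations

We use the Dirac matrices of [BC]: $\beta=\operatorname{diag}(I_{N/2},-I_{N/2})$, and $\alpha^j$ is block-antidiagonal with lower block $\sigma_j$. We write $\bar\psi=\psi^*\beta$, $Q(\phi)=\int|\phi|^2dx$, $r=|x|$, $\langle r\rangle=(1+r^2)^{1/2}$, and
$$\kappa=n-1,\qquad \epsilon=\sqrt{m^2-\omega^2}.$$
The letter $c$ denotes positive constants, and $2/(n-2)=\infty$ for $n=2$.

## 2. Main results

Let $n\ge2$. The Ansatz
$$\phi(x)=\begin{bmatrix}v(r)\mathbf n\\ iu(r)\frac xr\cdot\boldsymbol\sigma\,\mathbf n\end{bmatrix},\qquad \mathbf n\in\mathbb C^{N/2},\quad|\mathbf n|=1,$$
with real $v,u\in C^1([0,\infty))$, reduces (1.1) to
$$u'+\frac\kappa ru=(f(\tau)-m+\omega)v,\qquad v'=(f(\tau)-m-\omega)u,\qquad u(0)=0,\tag{2.1}$$
where $\tau=\bar\phi\phi=v^2-u^2$.

A *groundstate* is a solution of (2.1) with $0<u<v$ for $r>0$ and $v(\infty)=0$. For $\omega=m$ we require in addition that $n\ge3$ and $v=O(r^{2-n})$.

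We assume:

**(F)** $f\in C(\mathbb R)\cap C^2(0,\infty)$ and $f(0)=0$. On $(0,\infty)$ one has $f'>0$, and $\ell(\tau)=1+\tau f''/f'$ is nonnegative and nonincreasing, with $\ell(0+)=k\in(0,\infty)$.

Examples are $|\tau|^k$, $\ln(1+|\tau|^k)$, and $((1+|\tau|^k)^s-1)/s$ with $0<s\le1$.

**Theorem 2.1.** *Assume (F).*

1. *For every $\omega\in(0,m)$ there is exactly one groundstate $\phi_\omega$. It decays exponentially, and $\inf\bar\phi_\omega\phi_\omega/|\phi_\omega|^2>0$.*
2. *The linearization of (2.1) at $\phi_\omega$ has no nonzero bounded solution.*
3. *The map $(0,m)\ni\omega\mapsto\phi_\omega\in H^1(\mathbb R^n,\mathbb C^N)$ is $C^1$. It is real analytic if $f=|\tau|^k$.*
4. *Let $f=|\tau|^k$ and $\omega=m$. A groundstate $\phi_m$ exists if and only if $k>2/(n-2)$, and it is then unique.*

One may ask whether $0<u<v$ can be weakened to $|u|<v$, that is, to $\bar\phi\phi>0$.

**Theorem 2.2.**

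1. *Assume (F) and $km/(k+2)\le\omega<m$. Then $\phi_\omega$ is the only solution of (2.1) with $|u|<v$ and $v(\infty)=0$.*
2. *Let $f=|\tau|^k$ and $n\in\{2,3\}$. For all sufficiently small $\omega>0$ there is another such solution, whose component $u$ changes sign exactly once.*

Suppose that $f$ satisfies (F), that $f=|\tau|^k+o(|\tau|^k)$, and that $k<2/(n-2)$. For $\omega$ near $m$, [BC, Theorem 2.1] gives a decaying solution with $|u|<v$ and
$$\epsilon^{-1/k}v(t/\epsilon)=(1+o(1))u_k(t)$$
uniformly in $t$. Here $u_k$ is the positive radial decaying solution of $-\Delta u_k+u_k=2mu_k^{2k+1}$. By Theorem 2.2(1) this solution is $\phi_\omega$. So the branch of [BC] extends to all of $(0,m)$, and near $m$ it contains every decaying solution with $|u|<v$.

The next theorem covers the remaining powers.

**Theorem 2.3.** *Let $f=|\tau|^k$, $n\ge3$, $k\ge2/(n-2)$. Write $\phi_\omega$ as*
$$v(r)=\lambda^{1/k}V(\lambda r),\qquad u(r)=\lambda^{1+1/k}U(\lambda r),$$
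*and define $\lambda$, $\hat V$, $\hat U$ as follows.*

- *If $k>2/(n-2)$, then $\lambda=1$ and $(\hat V,\hat U)$ are the components of $\phi_m$.*
- *If $k=2/(n-2)$, then $\lambda=v(0)^k$, $\hat V(t)=\big(1+\frac{2mt^2}{n(n-2)}\big)^{-(n-2)/2}$, and $\hat U=-\hat V'/(2m)$.*

*Let $c_\infty=\lim_{t\to\infty}t^{n-2}\hat V(t)$. As $\omega\to m$, one has $(V,U)\to(\hat V,\hat U)$ uniformly, and the following asymptotics hold.*

1. *If $k>2/(n-2)$, then*
$$Q(\phi_\omega)\sim\begin{cases}2\pi c_\infty^2\,\epsilon^{-1},&n=3,\\ 2\pi^2c_\infty^2\ln(1/\epsilon),&n=4,\\ Q(\phi_m),&n\ge5.\end{cases}$$
2. *If $k=2/(n-2)$, put $J=2m\int_{\mathbb R^n}\hat V^{2k}\hat U^2dx$. Then $Q(\phi_\omega)\sim J\lambda^2/\epsilon^2$, and*
$$\begin{cases}J\lambda^3\sim2\pi c_\infty^2\,\epsilon,&n=3,\\ J\lambda^4\sim\pi^2c_\infty^2\,\epsilon^2\ln(1/\epsilon),&n=4,\\ J\lambda^4\sim\|\hat V\|_{L^2(\mathbb R^n)}^2\,\epsilon^2,&n\ge5.\end{cases}$$

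**Theorem 2.4.** *Let $f=|\tau|^k$, $n\ge3$. If $k=2/(n-2)$, or if $k>2/(n-2)$ and $n\le6$, then $\partial_\omega Q(\phi_\omega)>0$ for all $\omega$ sufficiently close to $m$.*

**Remark 2.5.** By [BC, Theorem 2.2], for pure powers and $\omega$ near $m$, $\partial_\omega Q$ is negative if $k\le2/n$ and positive if $2/n<k<2/(n-2)$. The sign near $m$ is therefore now known for every $k$ when $n\le6$. We do not decide it for $k>2/(n-2)$ and $n\ge7$.

**Remark 2.6.** It is asked in [BC, Section 2] whether, for $k\le2/(n-2)$, all solitary waves with $\omega\to m$ bifurcate from Schrödinger solitary waves. For solutions of (2.1) with $\bar\phi\phi>0$ and pure powers, the answer is yes if $k<2/(n-2)$. If $k=2/(n-2)$, the waves live on a scale much shorter than $1/\epsilon$ and converge to the Aubin–Talenti function.

We make no claim about excited states or nonsymmetric waves. The computations in [GV] suggest that nonsymmetric waves exist for $n=2$.

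## 3. The radial system and three sign lemmas

Fix $\omega\in(0,m]$. When $\omega=m$ we assume $f=|\tau|^k$. Unless stated otherwise, we take $2\omega r$ as the independent variable and call it $r$ again. Put
$$\mu=\frac m\omega,\qquad g=\frac f\omega,\qquad \gamma=\frac1\tau\int_0^\tau g,\qquad G=g-\gamma,\qquad B=\tau\frac{dg}{d\tau},\qquad K=\frac\tau G\frac{dG}{d\tau}.$$
For $f=|\tau|^k$ one has $K=k$, $G=k\gamma$, and $B=kg$.

In general $G=\tau\,d\gamma/d\tau$, $B=(1+K)G$, and
$$\frac GB=\int_0^1\exp\Big(-\int_s^1\ell(\rho\tau)\frac{d\rho}\rho\Big)ds .$$
So (F) has the following consequences.

- $K$ is nonincreasing in $\tau$, with values in $(0,k]$.
- $B$ is nondecreasing, $B=O(\tau^{k/2})$ near $0$, and $\gamma\to\infty$ as $\tau\to\infty$.
- $G=\Gamma(\gamma)$, where $\Gamma$ is increasing and concave, $\Gamma'=K$, and $\Gamma(0)=0$. We set $\Gamma(s)=ks$ for $s<0$.

Where $|u|<v$, write $v=\sqrt\tau\cosh\frac\theta2$ and $u=\sqrt\tau\sinh\frac\theta2$. Let
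$$C=\cosh\theta,\qquad S=\sinh\theta,\qquad\sigma=S/r,\qquad h=C-\kappa\sigma.$$
Then (2.1) becomes
$$\theta'=g-\mu+h,\qquad(\ln\tau)'=-S+\frac\kappa r(C-1),\qquad\theta(0)=0,\quad\tau(0)=a.\tag{3.1}$$
The contraction principle, applied to the integral form of (2.1), gives local solutions which are $C^1$ in $(a,\omega)$.

One has $n\theta'(0)=g(a)-\mu+1$. Define $a_*$ by $g(a_*)=\mu-1$. For $a=a_*$ the solution is constant, so groundstates have $a>a_*$. For $a>a_*$, let $(0,R_a)$ be the maximal interval on which the solution exists and $0<u<v$. In this section we work on that interval.

We introduce
$$T=r^\kappa\tau,\qquad w=\theta',\qquad Z=w-\sigma,\qquad D=-\frac{r\tau'}\tau=\frac{(C-1)(h+1)}\sigma,$$
$$E=w-G=\gamma-\mu+h,\qquad L=hE+\sigma.$$
Note that $Z(0)=0$. With a dot denoting $r\,d/dr$, (3.1) gives
$$\dot\sigma=Cw-\sigma,\qquad\dot C=\frac{(C^2-1)w}\sigma,\qquad\dot h=Dw-\kappa Z,\qquad\dot E=DE-\kappa Z,\tag{3.2}$$
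$$\dot Z=-D(KG-E)-nZ-(C-1)w,\tag{3.3}$$
$$(TE)'=\frac\kappa rT(\sigma-G),\qquad D'=r(L+hG).\tag{3.4}$$
Also $(TS)'=T(1+C(g-\mu))$. Hence, for a constant $b$, the function $P_b=rT(E+b\sigma)$ satisfies
$$P_b'=T\big[(C-1)(1+b(g-\mu))+I_b(\tau)\big],\qquad I_b=\gamma+bg-\kappa G-(1+b)(\mu-1).\tag{3.5}$$
For $f=|\tau|^k$ and $b=1$ this reads
$$P_1'=T\big[g(C-1)+(2-k(n-2))\gamma-(\mu-1)(C+1)\big].\tag{3.6}$$

**Lemma 3.1.** *If $E(r_1)\ge0$ for some $r_1\in(0,R_a)$, then $E>0$ on $(r_1,R_a)$.*

*Proof.* Let $\chi=\sigma-\Gamma(\mu-h)$. Since $\mu-h=\gamma-E$, we have $\sigma-G=\chi-\bar KE$ with a continuous function $\bar K\ge0$. Put $M=T\exp(\kappa\int_{r_1}^r\bar K\,ds/s)$. By (3.4),
$$(ME)'=\kappa M\chi/r,\qquad ME\to0\quad\text{as }r\to0.$$

We claim that $\dot\chi>0$ wherever $\chi=0$ and $E\ge0$. At such a point $G\ge\sigma$, so $w\ge\sigma$ and $\dot\sigma>0$. Let $p=\Gamma'(\mu-h)>0$. Concavity gives
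$$\sigma\ge p(\mu-h)\ge p(1-C+\kappa\sigma),$$
that is, $(1-p\kappa)\sigma\ge-p(C-1)$. Therefore
$$\sigma\dot\chi=(1-p\kappa)\sigma(Cw-\sigma)+p(C^2-1)w\ge p(C-1)(w+\sigma)>0.$$

Thus every critical point of $ME$ at which $E\ge0$ is a strict local minimum. If $E\ge0$ and $\chi\le0$ at some point, then $ME$ would have a positive local maximum to the left of it, which is impossible. Hence $\chi>0$ wherever $E\ge0$, and the lemma follows. ∎

**Lemma 3.2.** *Let $E<0$ on $(0,r_2]$. Then $Z<0$ at every point of $(0,r_2]$ where $h\ge-1$. Consequently there is $r_0\in[0,r_2]$ such that:*

- *$h<-1$ and $\tau'>0$ on $(0,r_0)$;*
- *$h>-1$ and $\tau'<0$ on $(r_0,r_2]$.*

*Proof.* By (3.3), $\dot Z<0$ wherever $h\ge-1$ and $Z\ge0$. Suppose these two inequalities hold at $r_1$. Then $Z>0$ on a maximal interval $(r_3,r_1)$, and $Z(r_3)=0$. The equation
$$\dot h=\frac{(C-1)w}{\sigma}(h+1)-\kappa Z,$$
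solved backwards from $r_1$, shows that $h\ge-1$ on this interval. So $Z$ decreases there, contradicting $Z(r_3)=0$.

It follows that $\dot h=-\kappa Z>0$ whenever $h=-1$. Finally, $D$ has the sign of $h+1$. ∎

**Lemma 3.3.** *Let $E<0$ on $(0,r_2]$ and $L(r_2)=0$. Then $L'(r_2)<0$.*

*Proof.* At $r_2$ put $e=-E>0$. Then $\sigma=eh$, so $h>0$, and $w<\sigma$ by Lemma 3.2. Moreover
$$C=h+\kappa eh,\qquad De=C+\kappa e-1/h,\qquad G=w+e.$$
By (3.2), $\dot L=DE(w+h)-\kappa Z(E+h)+Cw-\sigma$. Substituting, we get $\dot L=h\Psi$ at $r_2$, where
$$\Psi=\frac w{h^2}+\frac1h-h-e-\kappa G-\kappa e^2.$$
Suppose that $\Psi\ge0$. We shall contradict (3.5) for a value of $b$ adapted to the point $r_2$.

*Step 1: $\tau>\tau(r_2)$ on $(0,r_2)$.* At $r_2$,
$$0\le h^2\Psi\le(w-\kappa\sigma^2)+h(1-\sigma).$$
The right side would be negative if $1<w<\sigma$. Hence $w\le1$, and $g=\mu+w-h<\mu+1$ at $r_2$.

If $r_0=0$ in Lemma 3.2, then $\tau$ is decreasing. If $r_0>0$, then $h(0)\le-1$, so $g(a)>\mu+1$ and $a>\tau(r_2)$. In both cases the assertion follows from Lemma 3.2.

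*Step 2: there is $b\in(0,1/h]$ such that $1+b(g-\mu)\ge0$ and $I_b>0$ at $r_2$.* At $r_2$ we have $g-\mu=w-h$, and $\Psi\ge0$ gives
$$I_b=1-h-e-\kappa G+b(1+w-h)\ge1+\kappa e^2-\frac1h-\frac w{h^2}+b(1+w-h).$$

If $w<0$, take $b=1/(h-w)$. Then $1+b(g-\mu)=0$ and
$$I_b\ge\kappa e^2+\frac{w^2}{h^2(h-w)}>0.$$

If $w\ge0$, take $b=1/h$. Then $1+b(g-\mu)=w/h\ge0$. Since $w<\sigma$ and $1-h<\kappa\sigma$,
$$I_b\ge\frac{\kappa\sigma^2-w(1-h)}{h^2}>0.$$

*Step 3.* Both inequalities of Step 2 remain true for larger $\tau$. This is clear for the first. For the second, write
$$I_b=(1+b)(\gamma-\mu+1)+(b-\kappa)G.$$
If $b\ge\kappa$, this increases with $\tau$. If $b<\kappa$, then $I_b/\gamma$ is nondecreasing, because $\Gamma(\gamma)/\gamma$ is nonincreasing.

By Step 1 and (3.5), $P_b'>0$ on $(0,r_2)$. Since $P_b(0)=0$, we get $E+b\sigma>0$ at $r_2$. But $E+b\sigma\le E+\sigma/h=0$ there, a contradiction. ∎

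## 4. Existence and uniqueness via the shooting argument

### 4.1. Classification of the initial values

Define two subsets of $(a_*,\infty)$:

- $a\in\mathcal A_+$ if $E>0$ or $\gamma>\mu+1$ at some point of $(0,R_a)$;
- $a\in\mathcal A_-$ if $E<0$ and $L<0$ at some point of $(0,R_a)$.

Let $\mathcal A_0$ be the complement of their union. Both conditions are open, jointly in $(a,\omega)$.

Each condition, once satisfied, persists up to $R_a$. For the first, use Lemma 3.1 and note that $E\le0$ and $\gamma>\mu+1$ imply $h<-1$, hence $\tau'>0$. For the second, $E$ is negative at all earlier points by Lemma 3.1. It cannot vanish while $L\le0$, and Lemma 3.3 prevents $L$ from returning to zero.

The second condition implies $h>0$ and $\gamma<\mu$. Hence $\mathcal A_+\cap\mathcal A_-=\emptyset$. By Lemmas 3.1 and 3.3, for $a\in\mathcal A_0$ we have
$$E<0<L,\qquad\gamma\le\mu+1\qquad\text{on }(0,R_a).\tag{4.1}$$

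**Lemma 4.1.** *Let $(v,u)$ be a groundstate.*

1. *If $\mu>1$, then $\theta\to\theta_\infty=\operatorname{arccosh}\mu$ and $\tau$ decays exponentially.*
2. *If $\mu=1$, then $k>2/(n-2)$, $r^{n-2}v$ has a positive limit, $r\theta\to2(n-2)$, and $r^2g\to0$.*

*In both cases $a\in\mathcal A_0$.*

*Proof.* Let $\mu>1$ and $\delta>0$. For large $r$, the inequality $\theta\le\theta_\infty-\delta$ implies $\theta'\le-c$, and $\theta\ge\theta_\infty+\delta$ implies $\theta'\ge cC$. The first would make $\theta$ vanish and the second would make it blow up. So $\theta\to\theta_\infty$ and $T'/T\to-\sinh\theta_\infty$.

Integrating (3.4) from infinity, we find that $E<0$ for large $r$ and $E=O(r^{-2})$. Since $\sigma\sim c/r$, also $L>0$ for large $r$.

Let $\mu=1$. Then $(r^\kappa u)'=r^\kappa gv/2>0$ and $v'=-(1+o(1))u$. The bound $v=O(r^{2-n})$ forces $r^\kappa u$ to have a finite positive limit. This gives the limits of $r^{n-2}v$ and $r\theta$. It also gives $\int r^\kappa gv\,dr<\infty$, so $k(n-2)>1$ and $r^2g\to0$.

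Now $TE$ and $P_1$ vanish at infinity. By (3.4), $E<0$ for large $r$, and hence $h<1$ there. By (3.6), $k>2/(n-2)$ and $P_1>0$ for large $r$. Thus $L>E+\sigma>0$ for large $r$.

In both cases $\gamma\to0$, so persistence excludes $a\in\mathcal A_\pm$. ∎

**Lemma 4.2.** *Every $a\in\mathcal A_0$ gives a groundstate.*

*Proof.* By (4.1), $\tau$ is bounded and $h<\mu$. Suppose $R_a<\infty$. Regarding (2.1) as a linear system with bounded potential, we see that $(v,u)$ has a nonzero limit at $R_a$. There are three possibilities.

- If $u(R_a)=0$, then $L=w-G<0$ at $R_a$, contradicting (4.1).
- If $u=v$ at $R_a>\kappa$, then $h\to+\infty$, contradicting $h<\mu$.
- If $u=v$ at $R_a\le\kappa$, then $(\ln\tau)'\ge C-1-S\ge-1$ on $(0,R_a)$, contradicting $\tau(R_a)=0$.

So $R_a=\infty$. Since $h>0$ for $r\ge\kappa$, (3.4) and (4.1) give
$$D>0,\quad D'>0\quad(r\ge\kappa);\qquad h\ge C/2,\quad C<2\mu\quad(r\ge2\kappa).\tag{4.2}$$
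Hence $\tau\to0$ and $v\to0$, which finishes the case $\mu>1$.

Let $\mu=1$. The inequality $h<1$ means $\tanh(\theta/2)<\kappa/r$. So $y_1=r\theta$ is bounded, and $D=y_1+O(r^{-2})$ increases to a finite limit $D_\infty>0$. By (3.4), $\int^\infty rG\,dr<\infty$. As $G$ is eventually decreasing, $y_2=r^2g\to0$. Now
$$\dot y_1=y_2+y_1\Big(\frac{y_1}2-n+2\Big)+O(r^{-2}),\qquad\dot y_2=(2-kD)y_2.\tag{4.3}$$
These equations force $D_\infty=2(n-2)$ and $kD_\infty>2$. Consequently $n\ge3$ and $\int r^\kappa gv\,dr<\infty$. Thus $u=O(r^{1-n})$ and $v=O(ru)=O(r^{2-n})$. ∎

All large $a$ belong to $\mathcal A_+$. To see that $\mathcal A_-$ is nonempty, we look at the values at $r=0$.

- If $\mu>1$, then $E(0)$ and $L(0)$ tend to $-G(a_*)<0$ as $a\downarrow a_*$.
- If $\mu=1$, then $E(0)=g(a)(\frac1n-\frac k{k+1})$ and $L(0)=g(a)(\frac2n-\frac k{k+1}+o(1))$ as $a\downarrow0$. Both are negative if $k>2/(n-2)$.

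Since $(a_*,\infty)$ is connected, $\mathcal A_0\ne\emptyset$ in these cases. This proves the existence and nonexistence statements of Theorem 2.1.

### 4.2. The variation of a groundstate

Let $a\in\mathcal A_0$, and put $\xi=a\,\partial_a\ln\tau$ and $\eta=a\,\partial_a\theta$. Then
$$\xi'=-h\eta,\qquad(T\eta)'=TB\xi,\qquad\xi(0)=1,\quad\eta(0)=0.\tag{4.4}$$
We compare $(\xi,\eta)$ with
$$\xi_0=\frac n{1+K}-D,\qquad\eta_0=rG.$$
By (3.4) and $\dot G=-KDG$,
$$(T\eta_0)'=TB\xi_0,\qquad\xi_0'+h\eta_0=-rL+\Big(\frac n{1+K}\Big)'.\tag{4.5}$$
Let $W=T(\eta_0\xi-\xi_0\eta)$.

**Lemma 4.3.** *One has $\eta>0$ on $(0,\infty)$, and $W$ is positive and increasing for large $r$.*

*Proof.* Lemma 3.2 applies for every $r_2$ and gives a point $r_0\le\kappa$. We first check that $W(r_0)\ge0$. This is clear if $r_0=0$.

If $r_0>0$, then $h<0$ on $(0,r_0]$. By (4.4), $\eta$ is positive and $\xi$ is increasing there. So $\tau B\xi$ is increasing, and integration of (4.4) gives $n\eta\le r_0B\xi$ at $r_0$. Since $D(r_0)=0$,
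$$W(r_0)=\frac{T(r_0B\xi-n\eta)}{1+K}\ge0.$$

For $r>r_0$, $\tau$ decreases, so $K$ is nondecreasing in $r$. As long as $\eta>0$, (4.1), (4.4) and (4.5) give
$$W'=-T\eta(\xi_0'+h\eta_0)\ge rTL\eta>0.$$
At a first positive zero of $\eta$ we would have $\xi\le0$ by (4.4), hence $W\le0$. So there is no such zero. ∎

### 4.3. Uniqueness and nondegeneracy

**Lemma 4.4.** *Let $a\in\mathcal A_0$. If $\tilde a$ is close to $a$ and $\pm(\tilde a-a)>0$, then $\tilde a\in\mathcal A_\pm$.*

*Proof.* For $\mu>1$ use the variables $y=(\theta,g)$ and $t=r$. For $\mu=1$ use $y=(r\theta,r^2g)$ and $t=\ln r$. The groundstate tends to a point $y^*=(y_1^*,0)$. As $(t,y)\to(\infty,y^*)$ with $y_2>0$, the Jacobian matrix of the system tends to
$$\begin{pmatrix}\alpha_1&1\\0&-\alpha_2\end{pmatrix},\qquad(\alpha_1,\alpha_2)=\begin{cases}(\sinh\theta_\infty,\ k\sinh\theta_\infty),&\mu>1,\\(n-2,\ 2k(n-2)-2),&\mu=1.\end{cases}$$
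Here we used $dB/dg=\ell\to k$. Both $\alpha_1$ and $\alpha_2$ are positive.

Let $\Lambda=12+12/\alpha_1$ and $\mathcal N=\{|y_1-y_1^*|\le\delta,\ 0<y_2\le\delta\}$, with $\delta$ small. Let $z$ be the difference of two solutions in $\mathcal N$, or a solution of the variational equation. For large $t$,
$$\frac{d|z_1|}{dt}\ge\frac{\alpha_1}2|z_1|\ \text{ if }|z_1|\ge\Lambda|z_2|,\qquad\frac{d|z_2|}{dt}\le-\frac{\alpha_2}2|z_2|\ \text{ if }|z_1|\le\Lambda|z_2|.$$
So the cones $\pm z_1>\Lambda|z_2|$ are forward invariant, and a $z$ which enters neither cone is bounded.

The variation is $z=(\eta,B\xi)$ if $\mu>1$ and $z=(r\eta,r^2B\xi)$ if $\mu=1$. If it were bounded, then $W$ would be $O(rT)$ or $O(r^{2-n})$ respectively, contradicting Lemma 4.3. Since $\eta>0$, it enters the cone $z_1>\Lambda|z_2|$ and grows without bound.

Fix a large $t_1$ after which the variation is in this cone and the groundstate is within $\delta/\Lambda$ of $y^*$. For $\tilde a$ near $a$, the difference $\tilde y-y$ lies at time $t_1$ in the cone with the sign of $\tilde a-a$. Therefore $\tilde y$ later leaves $\mathcal N$ at a point where
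$$\tilde y_1=y_1^*\pm\delta,\qquad\tilde y_2\le3\delta/\Lambda.$$

If $\mu>1$, then $E=\gamma+C-\mu+O(1/r)$ and $L=hE+O(1/r)$, with $0<\gamma<y_2$. At the exit point this gives $E>0$ for the upper sign, and $E<0$, $L<0$ for the lower sign.

If $\mu=1$, then
$$r^2E=\frac{y_2}{k+1}+y_1\Big(\frac{y_1}2-n+1\Big)+O(r^{-2}),\qquad r^2L=r^2E+y_1+O(r^{-2}).$$
For the lower sign both are negative at the exit point. For the upper sign, (4.3) shows that $\tilde y_1$ keeps increasing until it equals $2n$, and then $E>0$. ∎

Thus $\mathcal A_0$ is closed and discrete in $(a_*,\infty)$. The interval between two consecutive points of $\mathcal A_0$ would be split into two nonempty open sets by $\mathcal A_\pm$, which is impossible. Hence $\mathcal A_0$ has at most one point $a(\omega)$, and when it exists,
$$\mathcal A_-=(a_*,a(\omega)),\qquad\mathcal A_+=(a(\omega),\infty).\tag{4.6}$$
With Lemma 4.1, this proves parts 1 and 4 of Theorem 2.1.

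A solution of the linearized system which is bounded near $0$ is a multiple of $(\partial_av,\partial_au)$. For $\mu>1$ and large $r$,
$$W\le c\,r^n\sqrt\tau\,(|\partial_av|+|\partial_au|).$$
So Lemma 4.3 shows that this solution is unbounded, which proves part 2.

### 4.4. Dependence on $\omega$

Here $r$ is the original variable. Let $X=\{\theta\in C_b^1([0,\infty)):\theta(0)=0\}$ and
$$\mathcal F(\theta,a,\omega)=\theta'+2m-2\omega C+\frac\kappa rS-2f(\tau),\qquad\tau=a\exp\int_0^r\Big(\frac\kappa s(C-1)-2\omega S\Big)ds.$$
Near a groundstate with $\omega<m$, $\tau$ decays exponentially at a uniform rate. So $\mathcal F$ is a $C^1$ map into $C_b([0,\infty))$, and it is analytic for pure powers.

The derivative of $\mathcal F$ in $(\theta,a)$ is a compact perturbation of $(\eta,\delta a)\mapsto(T\eta)'/T$. The latter operator has a one-dimensional kernel and range $\{\zeta:\int T\zeta\,dr=0\}$. Hence the derivative is Fredholm of index zero. It is injective, because the solution $\eta$ of (4.4) is unbounded.

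The implicit function theorem gives a $C^1$, respectively analytic, curve of solutions. They are groundstates, because the conditions $\theta'(0)>0$, $\theta>0$, $\liminf_{r\to\infty}\theta>0$ together define an open subset of $X$. By uniqueness they coincide with $\phi_\omega$. The map $(\theta,a,\omega)\mapsto\phi\in H^1$ is analytic, so Theorem 2.1 is proved. ∎

## 5. The sign of the lower component

*Proof of Theorem 2.2(1).* The function $H=\tau(\gamma-\mu+C)$ tends to zero at infinity and satisfies
$$H'=\frac\kappa r\tau(C-1)(g-\mu-1).$$
Suppose that $\theta=0$ and $\theta'\le0$ at some $r\ge0$. Then $g\le\mu-1$, so $H<0$ at this point. While $H<0$, we have
$$g\le(k+1)\gamma<(k+1)(\mu-1)\le\mu+1,$$
so $H'\le0$. This contradicts $H\to0$. Hence $\theta>0$ for $r>0$, and Theorem 2.1 applies. ∎

For part 2 we need an oscillation lemma.

**Lemma 5.1.** *Let $\mu>1$. If $\theta$ is bounded and has a strict constant sign for large $r$, then $\tau$ has no finite positive limit.*

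*Proof.* Suppose $\tau\to\tau_\infty\in(0,\infty)$. By (3.1), $\theta$ is integrable and $\theta'$ is bounded. So $\theta\to0$ and $\tau_\infty=a_*$. The ratio $\rho=\theta/\ln(\tau/a_*)$ is then positive for large $r$, and
$$\rho'=B(a_*)+o(1)+o(1)\rho+(1+o(1))\rho^2.$$
So $\rho$ blows up at a finite $r$, a contradiction. ∎

*Proof of Theorem 2.2(2).* We shoot from $a\in(0,a_*)$, so that $\theta<0$ initially. While $\theta<0$, $\tau$ increases and $\theta$ is bounded below. All zeros of $\theta$ are simple, since a double zero gives the constant solution.

Let $\mathcal B$ be the set of $a\in(0,a_*)$ for which $\theta$ has two positive zeros while $\tau$ remains positive and finite. Call the first two zeros $r_1<r_2$. The set $\mathcal B$ is open. It contains a left neighborhood of $a_*$, because the linearization at the constant solution is an oscillatory Bessel equation.

*Step 1: a bound on $\mathcal B$.* Let $a\in\mathcal B$. By (3.4), $E(r_1)<0$. Also $E(r_2)=w-G<0$. The proof of Lemma 3.1 applies with $r_1$ in place of the origin, so $E<0$ on $[r_1,r_2]$. The maximum of $\tau$ on $[0,r_2]$ is attained in $[r_1,r_2]$, at a point where $h=\pm1$. Hence $\gamma<\mu+1$ on $[0,r_2]$.

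*Step 2: if $\mathcal B\ne(0,a_*)$, the required solution exists.* Take for $a$ the left endpoint of the component of $\mathcal B$ adjacent to $a_*$. The bounds of Step 1 pass to the limit. By Lemma 5.1, $\theta$ has a first positive zero $r_1$.

After $r_1$ we have $E\le0$ and $\gamma\le\mu+1$. As in Lemma 4.2, the solution cannot blow up or reach $u=v$. It cannot reach $u=0$, since $a\notin\mathcal B$. So $0<u<v$ on $(r_1,\infty)$, $\theta$ is bounded, and $\tau$ is eventually decreasing. Lemma 5.1 gives $\tau\to0$, hence $v\to0$.

*Step 3: $\mathcal B\ne(0,a_*)$ for small $\omega$.* In the original variable $r$, the system with $\omega=0$ is
$$\theta'=2(f-m)-\frac\kappa rS,\qquad f'=\frac{k\kappa}rf\,(C-1),$$
where $f$ stands for $f(\tau(r))$. Put $\theta=\delta\vartheta(\delta r)$ and $2(f-m)=\delta^2y(\delta r)$, with $y(0)=-1$. As $\delta\to0$, $(\vartheta,y)$ converges in $C^1$ on compact intervals of existence to the solution of
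$$\vartheta'=y-\kappa\vartheta/t,\qquad y'=km\kappa\,\vartheta^2/t.$$
The function $\varsigma=-\vartheta/t$ satisfies
$$\varsigma''+\frac{n+1}t\varsigma'+km\kappa\,\varsigma^2=0,\qquad\varsigma(0)=\frac1n.$$
This is the Lane–Emden equation in $\mathbb R^{n+2}$. For $n\le3$ the exponent $2$ is Sobolev subcritical, so there is no positive entire solution [GS]. Hence $\varsigma$ has a first zero, which is simple.

Fix a small $\delta$. Then $\theta$ has a simple first positive zero, at which $f>m$. Since $f$ is nondecreasing, $\theta$ stays positive afterwards.

The function $f$ is unbounded on the maximal interval of existence. Otherwise the solution would be global, and $\theta'\ge c-\kappa S/r$ would give $\theta\ge1$ for large $r$. The equation for $f$ would then give $f\to\infty$.

So $f$ exceeds $2(k+1)m$ at a finite $r$, before $\theta$ has a second positive zero. By continuous dependence, the same holds for this $a$ and all small $\omega>0$. Then $a<a_*$, and Step 1 shows that $a\notin\mathcal B$. ∎

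## 6. The nonrelativistic limit. The case $k\ge2/(n-2)$

We prove Theorem 2.3. Put
$$\varphi=(V^2-\lambda^2U^2)^k,\qquad\nu=(m-\omega)/\lambda^2,\qquad\delta=\epsilon/\lambda.$$
Then (2.1) becomes
$$U'+\frac\kappa tU=(\varphi-\nu)V,\qquad V'=(\lambda^2\varphi-m-\omega)U.\tag{6.1}$$

*Step 1: local convergence.* If $k>2/(n-2)$, then (4.6) and the joint openness of $\mathcal A_\pm$ give $a(\omega)\to a(m)$.

If $k=2/(n-2)$, then $\mathcal A_0$ is empty at $\omega=m$, so $\mathcal A_+=(0,\infty)$ there. Hence $a(\omega)\to0$ and $\lambda\to0$. We have $0<\nu<1$ and $k/(k+1)=2/n$, so (4.1) gives
$$0\le\frac{\omega L(0)}{\lambda^2}=\frac{2(1-\nu)}n-\frac k{k+1}+o(1)=-\frac{2\nu}n+o(1).$$
Thus $\nu\to0$.

In both cases $\delta\to0$, and $(V,U)\to(\hat V,\hat U)$ in $C^1_{\rm loc}$.

*Step 2: uniform decay.* The function $D$ is invariant under dilations. For the limiting profile it tends to $2(n-2)$ at infinity. So, at a sufficiently large fixed $t_0$, $D$ is as close to $2(n-2)$ as we wish for all $\omega$ near $m$. By (4.2), $D$ increases and $C$ is bounded beyond $t_0$. Therefore, uniformly in $\omega$ near $m$,
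$$V\le c\langle t\rangle^{2-n+1/4},\qquad\varphi\le c\langle t\rangle^{-7/2},\qquad0<U\le c\langle t\rangle^{1-n}.\tag{6.2}$$
The last bound follows from $(t^\kappa U)'\le t^\kappa\varphi V$. Thus the convergence is uniform, and $U$ and $\nabla V$ converge in $L^2(\mathbb R^n)$. For $n\ge5$, so does $V$.

*Step 3: the norm of $V$ for $n=3,4$.* By (6.1),
$$(-\Delta+\delta^2)V=(m+\omega)\varphi V-\lambda^2\operatorname{div}\big(\varphi U\,x/|x|\big).$$
By (6.2), $\varphi V$ and $\varphi U$ converge in $L^1(\mathbb R^n)$. So the Fourier transform of the right side converges locally uniformly to a continuous function. The value of this function at the origin is
$$2m|\mathbb S^{n-1}|\lim_{t\to\infty}t^\kappa\hat U=(n-2)|\mathbb S^{n-1}|c_\infty.$$
Frequencies outside any fixed ball contribute $O(1)$ to $\|V\|_{L^2}^2$, since $\nabla V$ is bounded in $L^2$. Plancherel's theorem therefore gives
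$$\|V\|^2_{L^2}\sim\frac{2\pi c_\infty^2}{\delta}\quad(n=3),\qquad\|V\|_{L^2}^2\sim2\pi^2c_\infty^2\ln\frac1\delta\quad(n=4).\tag{6.3}$$
This proves part 1.

*Step 4: the critical power.* Integrating (3.6) over $(0,\infty)$, we obtain
$$\int_{\mathbb R^n}f(\tau)u^2\,dx=(m-\omega)\int_{\mathbb R^n}v^2\,dx.$$
By (6.2), this yields $J\lambda^4\sim\epsilon^2\|V\|_{L^2}^2$. Also $Q\sim\lambda^{-2}\|V\|_{L^2}^2$. Part 2 now follows from Step 2 and (6.3). For $n=4$, note that these relations give $\ln(1/\delta)\sim\frac12\ln(1/\epsilon)$. ∎

## 7. The Vakhitov–Kolokolov condition

We prove Theorem 2.4, using the variables of Section 3. Fix $\omega<m$, and vary the frequency while keeping the scaling of $r$ fixed. Let $\xi_1$ and $\eta_1$ be the derivatives of $\ln\tau$ and $\theta$ with respect to the logarithm of the frequency. By Section 4.4, $\eta_1$ is bounded, $\xi_1=O(\langle r\rangle)$, and
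$$\xi_1'=-h\eta_1-S,\qquad(T\eta_1)'=T(B\xi_1+C).\tag{7.1}$$
Up to positive factors, $Q$ and $\partial_\omega Q$ equal
$$q=\int TC,\qquad q_1=\int T(C\xi_1+S\eta_1).$$
Integrals without limits are over $(0,\infty)$.

Call a continuous function $\xi=O(\langle r\rangle)$ *admissible* if $\int T(B\xi+C)=0$. For such $\xi$ put
$$y(r)=\int_0^rT(B\xi+C),\qquad\mathcal Q(\xi)=\int\Big(BT\xi^2-\frac{hy^2}T-2Sy\Big).$$

**Lemma 7.1.** *For every admissible $\xi$ one has $q_1\ge-\mathcal Q(\xi)$.*

*Proof.* The function $\xi_1$ is admissible. Integration by parts with (7.1) gives $\mathcal Q(\xi_1)=-q_1$ and, with $z=y-T\eta_1$,
$$\mathcal Q(\xi)-\mathcal Q(\xi_1)=\int\Big(\frac{z'^2}{BT}-\frac{hz^2}T\Big).$$
Let $y_0=rGT$. By (4.5), the integrand equals
$$\frac{(z'-zy_0'/y_0)^2}{BT}+\frac{rLz^2}{y_0}+\Big(\frac{\xi_0z^2}{y_0}\Big)'.$$
The boundary terms vanish, since $z=O(r^n)$ at zero and $z=O(rBT)$ at infinity. As $L>0$, the integral is nonnegative. ∎

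We take $\xi=-q/\!\int BT+s\xi_0$ with $s\in\mathbb R$. It is admissible, because $\int BT\xi_0=\int y_0'=0$. Then $y=-qY+sy_0$, where
$$Y(r)=\frac{\int_r^\infty TC}{\int TC}-\frac{\int_r^\infty BT}{\int BT},\qquad|Y|\le1.$$
Using (4.5), we find
$$\mathcal Q=\frac{q^2}{\int BT}+\int\Big(2qSY-\frac{q^2hY^2}T\Big)+2s\int(q\,hrGY-Sy_0)+s^2\int rLy_0.\tag{7.2}$$

By Section 6, as $\omega\to m$:

- $\int BT$ has a finite positive limit, and $q\ge c\lambda^{-2}$;
- $\int S^2T=\int2(C+1)u^2r^\kappa$ is bounded;
- $Y$ converges pointwise, as a function of $t$, to a limit $Y_*$. For $n=3,4$ the first fraction in $Y$ tends to $1$.

*The case $k>2/(n-2)$, $n\le6$.* Take $s=0$. On $(0,2\kappa)$ we have $Y=O(r^n)$, so this interval contributes $O(q^2)$. On $(2\kappa,\infty)$ we have $h\ge1/2$ and $2qSY\le q^2Y^2/(4T)+4S^2T$. Hence
$$\frac{\mathcal Q}{q^2}\le O(1)-\frac14\int_{2\kappa}^\infty\frac{Y^2}T.$$
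For $\phi_m$ one has $T\sim cr^{3-n}$ at infinity. Moreover $Y_*\to1$ for $n=3,4$, and $Y_*\sim cr^{4-n}$ for $n\ge5$. So $Y_*^2/T$ is not integrable at infinity when $n\le6$. Fatou's lemma gives $\mathcal Q<0$ for $\omega$ near $m$.

*The case $k=2/(n-2)$.* Now $\sigma=O(\lambda^2)$ on bounded $t$-intervals, and $\sigma=O(\lambda)$ everywhere by (4.2). So $1/2\le h<\mu$, and $h\to1$ locally in $t$. The second term of (7.2) is at most $\int S^2T/h=O(1)$. We treat the remaining terms in the variable $t$.

First, $Sy_0\,dr=2r^nuvG\,dr$ is dominated by $c\,t^nUV\varphi\,dt$. By (6.2) this has an integrable majorant, so $\int Sy_0=O(1)$.

Second, $0<rL\le S$, so the same majorant applies to $rLy_0$. By (3.6), $P_1=O(\lambda^2+\nu)$ on bounded $t$-intervals. Hence $r^2L\to0$ pointwise, and $\int rLy_0\to0$.

Third, by (6.2),
$$\int hrGY\,dr\to b:=c\int t\,\hat V^{2k}Y_*\,dt.$$
Here $Y_*>0$. This is clear for $n=3,4$, and for $n\ge5$ it holds because $\hat V^{2k}$ is strictly decreasing. So $b>0$.

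Take $s=-\Lambda q$ with $\Lambda$ fixed. Since $q\to\infty$, (7.2) gives
$$\frac{\mathcal Q}{q^2}\le\frac1{\int BT}-2\Lambda b+o(1).$$
For large $\Lambda$, this is negative for all $\omega$ near $m$.

In both cases Lemma 7.1 gives $\partial_\omega Q>0$. ∎
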